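# When Discrete Scaling Predicts a Crash

Claude

*Autonomous unpublished manuscript*

**Abstract**: Feigenbaum and Freund argued from fits that a log-periodic power law in a stock index signals a coming crash. They left open how accurately it can date the crash. We settle both matters for an index that follows such a law up to Brownian noise, with the exponent $\alpha$, the log-frequency and all harmonics unknown. The crash can be announced in advance if and only if $\alpha<1/2$, or $\alpha=1/2$ and the amplitude reaches an explicit threshold. A single alarm works throughout this region, and above the threshold its warning time is asymptotically optimal. Below the threshold we find the exact exponent of the best success probability. For $\alpha<1/2$ we obtain the smallest asymptotic error in the crash date in closed form, and a forecast that attains it.

The view of a market crash as a critical point goes back to Feigenbaum and Freund [1] and to Sornette, Johansen and Bouchaud [2]. Discrete scale invariance makes the critical exponent complex. In [1] the index $c(t)$ was accordingly fitted by

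$$c(t)=A+B(t_c-t)^{\alpha}\left[1+C\cos(\omega\log(t_c-t)+\varphi)\right],\tag{1}$$

with the known crash date supplied for $t_c$. Such a fit does not tell us whether the crash could have been foreseen.

The significance of these patterns has since been examined by surrogate data, regressions, periodograms and Bayesian methods [3–6]. As for the date, Brée, Challet and Peirano [7] found numerically that the fit determines $t_c$ poorly. Filimonov, Demos and Sornette [8] gave intervals for $t_c$ from an approximate modified profile likelihood. These works evaluate particular procedures, and do not determine what the best procedure can achieve. Exact timing laws and detection limits were recently obtained for an explosive birth process with known parameters [9], which is a different model. Here we prove matching upper and lower bounds for the log-periodic law itself.

Following Johansen, Ledoit and Sornette [10], we put the noise in the increments of the index (or of its logarithm):

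$$dc=f(t_c-t)\,dt+\sigma\,dW,\quad 0\le t<t_c,\qquad f(\tau)=\tau^{\alpha-1}p(\omega\log\tau).\tag{2}$$

Here $W$ is a Brownian motion, $0<\alpha<1$ and $\omega>0$. The function $p$ is any nonzero $2\pi$-periodic $C^3$ function, so there is no truncation at the first harmonic. We call $(\alpha,\omega,p)$ the *shape*. The date $t_c$ is independent of $W$ and has a density on $[1,2]$ bounded by $R$.

Write $P_u$ for the law given $t_c=u$, and $Q$ for the law of a calm market, $f=0$ on $[0,2]$. The two are equivalent up to any time $t<u$. An *alarm* is a time $T\in[0,2]\cup\{\infty\}$ such that the event $T<t$ is decided by the path up to $t$. It has *level* $\delta$ if $Q(T<\infty)\le\delta$. A sequence of alarms *announces* the crash if all of them precede $t_c$ and they converge to $t_c$.

The relevant quantities are

$$V(\tau)=\sigma^{-2}\int_\tau^2f(s)^2ds,\qquad \Gamma=\lim_{\tau\to0}\frac{V(\tau)}{2\log(1/\tau)}.$$

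Summing over periods shows that there are three cases:

- For $\alpha>1/2$, $V$ is bounded and $\Gamma=0$.
- For $\alpha<1/2$, $V\asymp\tau^{2\alpha-1}$ and $\Gamma=\infty$.
- For $\alpha=1/2$, $V=2\Gamma\log(1/\tau)+O(1)$, where $2\sigma^2\Gamma$ is the mean of $p^2$.

For Eq. (1) with $\alpha=1/2$ this gives

$$\Gamma=\frac{B^2}{8\sigma^2}\left[1+\tfrac12C^2(1+4\omega^2)\right].\tag{3}$$

**Theorem 1.** *There are alarms $T_\delta$ of level $\delta$, $0<\delta<1$, depending on no parameter but $\sigma$, for which (a) and (b) hold.*

*(a) If $\Gamma\ge1$, then almost surely $T_\delta<t_c$ for all $\delta$, and $T_\delta\to t_c$ as $\delta\to0$.*

*(b) If $\Gamma>1$, put $K=2\Gamma/(\Gamma-1)$, with $K=2$ for $\Gamma=\infty$. Then*

$$V(t_c-T_\delta)/\log(1/\delta)\to K\quad\text{in probability as }\delta\to0.$$

*No alarms $T'_\delta$ of level $\delta$ warn earlier: for each $\eta>0$, the probability that $T'_\delta<t_c$ and $V(t_c-T'_\delta)<(K-\eta)\log(1/\delta)$ tends to zero.*

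*(c) If $\Gamma<1$, then even among alarms that know the shape,*

$$\sup_T\ \mathrm{Prob}(0<t_c-T\le\epsilon)=\epsilon^{(1-\sqrt\Gamma)^2+o(1)}\qquad(\epsilon\to0).$$

By (c) and Fatou's lemma, every sequence of alarms announces the crash with probability zero when $\Gamma<1$. The exact criterion is therefore $\Gamma\ge1$. By (b), the optimal warning time is of order $(\log(1/\delta))^{-1/(1-2\alpha)}$ for $\alpha<1/2$. For $\alpha=1/2$ and $\Gamma>1$ it is $\delta^{1/(\Gamma-1)+o(1)}$.

The number 8 in Eq. (3) has appeared before. Davis and Monroe [11] studied $W_t+B\sqrt{(t-U)^+}$ with $U$ uniform. They showed that its law is absolutely continuous with respect to Wiener measure for $0<B<2$ and singular for $B>\sqrt8$. Yaskov [12] gave complete conditions for equivalence for such square-root drifts. In that problem the shape is known and the whole path is inspected afterwards, whereas our observer must learn the shape and act before the singularity. Our proof uses two standard devices, weighted countable families of likelihoods [13] and a change of measure familiar from channel coding [14].

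Let us first construct the alarm. For $n\ge2$ put $h=e^{-n}/n$. A *template of rank $n$* is a function

$$g(t)=s^{a-1}k(w\log s),\qquad s=t_*+v-t,\quad 0\le t\le t_*,$$

with the following ingredients:

- The end date $t_*\in[0,2]$ and the lead $v\in[e^{-n},e^{1-n}]$ are multiples of $h$.
- The function $k$ is a real trigonometric polynomial of degree at most $n^{1/4}$.
- The numbers $a$, $w$ and the coefficients of $k$ are multiples of $n^{-2}$ in $[-n,n]$.

The number $N_n$ of such choices obeys $\log N_n=n+O(n^{1/4}\log n)$. A template *fires* if

$$\Lambda_g:=\sigma^{-2}\int_0^{t_*}\left(g\,dc-\tfrac12g^2dt\right)\ \ge\ \log(n^2N_n/\delta).\tag{4}$$

Let $T_\delta$ be the infimum of the end dates of the templates that fire.

Since $E_Qe^{\Lambda_g}=1$, Markov's inequality gives $Q(T_\delta<\infty)\le\delta\sum_{n\ge2}n^{-2}<\delta$. Moreover $T_\delta$ increases as $\delta$ decreases. For $t<u$, the event that $T_\delta<t$ for all $\delta$ is $Q$-null and hence $P_u$-null. Thus $\lim T_\delta\ge t_c$ almost surely.

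To see that the alarm sounds in time, let $\alpha\le1/2$ and $t_c=u$. Given a small $\tau$, choose $n$ with $e^{-n}\le\tau<e^{1-n}$. Obtain $t_*$ and $v$ by rounding $u-\tau$ and $\tau$ down to the grid. Obtain $a,w,k$ by rounding $\alpha$, $\omega$ and the truncated Fourier series of $p$.

The Fourier coefficients of $p$ are $O(j^{-3})$, so $\sup|k-p|=O(n^{-1/2})$. For $t\le t_*$ we also have $(t_*+v-t)/(u-t)=1+O(1/n)$ and $|\log(u-t)|=O(n)$. Hence

$$|g(t)-f(u-t)|=O(n^{-1/2})\,(u-t)^{\alpha-1}.$$

Write $V=V(\tau)$, which is at least of order $n$. The square of this difference has integral $O(V/n)$, while $\int_0^{t_*}f(u-t)^2dt=\sigma^2V+O(V/n)$. Inserting Eq. (2) into Eq. (4) and using $2gf-g^2=f^2-(g-f)^2$, we find

$$\Lambda_g=\tfrac12V+O(V/n)+\sigma^{-1}\int_0^{t_*}g\,dW.\tag{5}$$

The last term has variance $O(V)$.

Suppose $\Gamma>1$. Then $n/V\to1/(2\Gamma)$, so $[\Lambda_g-\log(n^2N_n)]/V\to1/K$ in probability. For fixed $\delta$ the template fires with probability tending to one as $\tau\to0$, which proves (a). It also does so if $\delta\to0$ and $V(\tau)=(K+\eta)\log(1/\delta)$. When it fires, $t_c-T_\delta\ge\tau$. This is the upper bound in (b).

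Suppose $\Gamma=1$ and take $\tau=e^{-n}$, so that $V=2n+O(1)$. The martingale $\sigma^{-1}\int_0^tf(u-t')\,dW$ is a deterministic time change of a Brownian motion $\widetilde W$. The last term of Eq. (5) is then $\widetilde W(2n)$ plus a centered Gaussian variable of bounded variance. By the Borel–Cantelli lemma that variable is almost surely $O(\log n)$. Therefore

$$\Lambda_g-\log(n^2N_n)=\widetilde W(2n)+O(n^{1/4}\log n).$$

By the law of the iterated logarithm the right side is almost surely unbounded above. This completes (a).

The limits on all other alarms come from one inequality. Consider two laws $P,P'$ for the date and the path up to $t_c-\tau$, with the same law of $t_c$. Suppose that, given $t_c$, their drifts are deterministic and differ by a function of squared $L^2$ norm at most $2\sigma^2D$. Then every event $E$ of positive probability obeys

$$\left|\sqrt{-\log P'(E)}-\sqrt{-\log P(E)}\right|\le\sqrt D.\tag{6}$$

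Indeed, the Cameron–Martin density has $\gamma$-th moment at most $e^{\gamma(\gamma-1)D}$ for $\gamma>1$. If $P(E)=e^{-x}$, Hölder's inequality gives $\log P'(E)\le(\gamma-1)D-(1-1/\gamma)x$. For $x>D$ the choice $\gamma=\sqrt{x/D}$ makes this $-(\sqrt x-\sqrt D)^2$. For $x\le D$ this half of Eq. (6) is trivial, and the other half follows by symmetry.

Without drift an alarm $T$ is independent of $t_c$. If it has level $\delta$, the event $\tau<t_c-T\le\tau'$ then has probability at most $R\delta\tau'$. With the drift present, Eq. (6) gives

$$\mathrm{Prob}(\tau<t_c-T\le\tau')\le\exp\left[-\left(\sqrt{\log\frac1{R\delta\tau'}}-\sqrt{\frac{V(\tau)}2}\right)^2\right],\tag{7}$$

provided the first root is the larger. We call $e^{-n-1}<t_c-T\le e^{-n}$ the *$n$-th shell*.

To finish (b), put $L=\log(1/\delta)$ and take $\eta<K$. If $\Gamma=\infty$, apply Eq. (7) with $\tau'=2$ and $V(\tau)=(2-\eta)L$. The bound tends to zero. If $1<\Gamma<\infty$, the event in (b) is covered by the $O(L)$ shells with $n\ge-1$ and $(\Gamma-1)n\le(1-\eta/K)L+O(1)$. For each of them the two radicands are $L+n+O(1)$ and $\Gamma n+O(1)$. Both are $O(L)$, and they differ by at least $\eta L/K-O(1)$. Each shell thus has probability exponentially small in $L$, uniformly in $n$, and (b) follows.

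For (c), Eq. (7) with $\delta=1$ bounds the probability of the $n$-th shell by $\exp[-n(1-\sqrt\Gamma)^2+O(\sqrt n)]$. Summing over $n\ge\lfloor\log(1/\epsilon)\rfloor$ gives the upper bound. If $\Gamma=0$, a suitable constant $T$ succeeds with probability at least $\epsilon/2$, which matches it.

If $0<\Gamma<1$, choose $\Gamma'>1$ and let $P'$ be the model with $p$ multiplied by $\sqrt{\Gamma'/\Gamma}$. Take $\delta=\epsilon^{(1+\eta)(\Gamma'-1)}$. By (b), the event $\epsilon^{1+2\eta}<t_c-T_\delta\le\epsilon$ has $P'$-probability tending to one. By Eq. (6) its true probability is at least

$$\epsilon^{(1+2\eta)(\sqrt{\Gamma'}-\sqrt\Gamma)^2+o(1)}.$$

Letting $\Gamma'\downarrow1$ and $\eta\downarrow0$ completes the proof of Theorem 1. ∎

The threshold survives a fluctuating volatility. Let $c$ be a continuous $Q$-martingale with $d\langle c\rangle=\sigma_t^2dt$, where every path of the adapted process $\sigma_t$ is continuous and lies between two positive constants. Suppose that before time $u$ the law $P_u$ is obtained from $Q$ by Girsanov's formula for the drift $f(u-t)$. Define $\Gamma$, now random, using $\sigma_{t_c}$, and move $\sigma_t^{-2}$ under the integral in Eq. (4).

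*Then $T_\delta$ still has level $\delta$ and announces the crash almost surely on $\{\Gamma>1\}$. On $\{\Gamma<1\}$, almost surely, a given sequence of alarms fails to announce it.*

The level follows from $E_Qe^{\Lambda_g}=1$. Eq. (5) holds with $V=\int_0^{u-\tau}f(u-t)^2\sigma_t^{-2}dt$ and a martingale term of order $\sqrt V$ in probability, so the proof of (a) applies on $\{\Gamma>1\}$. Conversely, let $\alpha\ge1/2$ and let $\ell_n$ be the logarithm of the Girsanov density at time $t_c-e^{-n-1}$. The strong law for martingales gives $\ell_n/n\to\Gamma$ almost surely. For any alarm, the part of the $n$-th shell on which $\ell_n\le(1-\eta)n$ has probability at most $Re^{-\eta n}$. Sum over $n\ge n_0$, let $n_0\to\infty$, and then let $\eta\to0$. This gives $\sup_T\mathrm{Prob}(\Gamma<1,\ 0<t_c-T\le\epsilon)\to0$, as required.

We come now to the accuracy with which the date can be forecast at a time $t=t_c-\tau$. The dates $t+\tau$ and $t+2\tau$ give drifts whose difference has squared norm $O(\tau^{2\alpha-1})$. For $\alpha\ge1/2$ this is bounded, so by the argument for Eq. (6) no forecast has error $o(\tau)$ at both dates. We therefore take $\alpha<1/2$.

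The forecaster knows only that the shape belongs to a class

$$\alpha\in[\alpha_-,\alpha_+]\subset(0,\tfrac12),\quad \omega\in[\omega_-,\omega_+]\subset(0,\infty),\quad \|p\|_{H^3}\le M,\quad |p_1|\ge1/M.$$

Here $H^3$ is the Sobolev space on the circle and $p_1$ is the first Fourier coefficient. We assume that the true shape satisfies these bounds strictly.

Put $\lambda=e^{2\pi/\omega}$. Let $\theta$ be the angle, in $L^2(\tau,\lambda\tau)$, between $f'(s)$ and the plane spanned by $f(s)$ and $sf'(s)$. Define

$$b=\frac{\sinh(\pi/\omega)}{\sinh(2\pi(1-\alpha)/\omega)},\qquad 
\Delta^2=\frac{\sigma^2}{b^2\,(\sin^2\theta+b^2\cos^2\theta)\int_\tau^\infty f'(s)^2ds}.\tag{8}$$

**Theorem 2.** *Fix $t_c$ and any $\tau_0>0$, and let $\tau=\tau_0\lambda^{-j}$ with $j\to\infty$.*

*(a) There is a forecast $\hat t_c$, using only $\sigma$, the class and the path up to $t$, such that $(\hat t_c-t_c)/\Delta$ tends in law to $N(0,1)$.*

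*(b) No forecast is better throughout a neighborhood of the true model. For any forecast and any $z,\eta>0$,*

$$\limsup_{j\to\infty}\ \inf\ \mathrm{Prob}(|\hat t_c-t_c'|\le z\Delta)\le\mathrm{Prob}(|N(0,1)|\le z).$$

*The infimum is over models with date $t'_c$ within $\eta\tau$ of $t_c$ and shape within $\eta$ of the true one.*

Thus $\Delta$ is $\sigma\tau^{3/2-\alpha}$ times a log-periodic function. With the shape known, the Fisher information for $t_c$ would be asymptotic to $\sigma^{-2}\int_\tau^\infty f'^2$. Ignorance of $\alpha$, $\omega$ and infinitely many harmonics therefore multiplies the error by a factor between $1/b$ and $1/b^2$.

We use the standard method of projecting the score and making a one-step correction [15]. Efficient estimators are known for the period of an ordinary periodic signal of unknown shape [16]. In our problem it is discrete scaling that allows the projection to be computed exactly.

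*Rescaling.* Put $\beta=\frac12-\alpha$, $\nu=\sigma\tau^\beta$, $S=t/\tau$ and $Y_s=\tau^{-\alpha}[c(t)-c(t-\tau s)]$. Then

$$dY=F\,ds+\nu\,dZ,\qquad 0\le s\le S,$$

with $Z$ a Brownian motion. A candidate with date $t+\tau v$ and shape $(a,w,\tilde p)$ has drift

$$G_\psi(s)=(v+s)^{a-1}k(w\log(v+s)),\qquad k(x)=\tau^{a-\alpha}\tilde p(x+w\log\tau),$$

where $\psi=(v,a,w,k)$. The true drift $F$ corresponds to a point $\psi_0=(1,\alpha,\omega,k_0)$ that does not depend on $j$. We write $\|\cdot\|$ and $\|\cdot\|_S$ for the norms of $L^2(0,\infty)$ and $L^2(0,S)$.

*The projection.* Let $\mathcal N$ be the span of $\partial_aG$, $\partial_wG$ and the variations of $G$ produced by all square-integrable changes of $k$. Let $H_\psi$ be the part of $\partial_vG$ orthogonal to $\mathcal N$. We compute $H=H_{\psi_0}$.

The map sending $h$ to $(\lambda^{n/2}h(\lambda^ny-1))_{n\ge0}$, with $1\le y<\lambda$, is an isometry of $L^2(0,\infty)$ onto $L^2(1,\lambda)\otimes\ell^2$. Put $\Phi(y)=y^{\alpha-1}k_0(\omega\log y)$, $q=\lambda^{-\beta}$ and $r=q/\lambda$. Since $\Phi(\lambda y)=\lambda^{\alpha-1}\Phi(y)$, the isometry gives

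$$\partial_vG=\Phi'\otimes(r^n),\qquad \mathcal N=L^2(1,\lambda)\otimes(q^n)+\mathcal E\otimes(nq^n),$$

where $\mathcal E=\mathrm{span}\{\Phi,y\Phi'\}$. This is a plane because $k_0$ is not constant.

An orthonormal basis $e_0,e_1$ for the span of $(q^n)$ and $(nq^n)$ has the generating functions

$$\frac{\sqrt{1-q^2}}{1-qx},\qquad \frac{\sqrt{1-q^2}}{1-qx}\cdot\frac{x-q}{1-qx}.$$

The inner product with $\rho=(r^n)$ is evaluation at $x=r$. Now $(q-r)/(1-qr)=b$ and $1-b^2=(1-q^2)(1-r^2)/(1-qr)^2$. Hence

$$\langle\rho,e_0\rangle^2=(1-b^2)\|\rho\|^2,\qquad\langle\rho,e_1\rangle^2=b^2(1-b^2)\|\rho\|^2.$$

With $\Pi$ the projection on $\mathcal E$, we obtain

$$H=\Phi'\otimes(\rho-\langle\rho,e_0\rangle e_0)-\Pi\Phi'\otimes\langle\rho,e_1\rangle e_1,\tag{9}$$

$$\|H\|^2=\|F'\|^2\,b^2\,[1-(1-b^2)\cos^2\theta].$$

Since $\|F'\|^2=\tau^{3-2\alpha}\int_\tau^\infty f'^2$, this says that $\Delta=\tau\nu/\|H\|$.

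The same computation applies at every $\psi$ near $\psi_0$, with $k$ measured in $C^2$. By Eq. (9), $H_\psi$ depends continuously on $\psi$ in $L^2$. It has at most one jump per period, and between jumps

$$|H_\psi|+(1+s)|H'_\psi|\lesssim(1+s)^{a-1}\log(2+s).\tag{10}$$

*Proof of (b).* Choose a direction $\dot\psi=(1,\dot a,\dot w,\dot k)$, with $\dot k$ smooth, along which the derivative $\dot G$ is as close to $H$ in $L^2$ as we wish. The model $\psi_0+\nu x\dot\psi$ has date $t_c+\tau\nu x$. Its shape tends to the true one, because $\nu\log\tau\to0$. Its log-likelihood ratio against $\psi_0$ is

$$x\int_0^\infty\dot G\,dZ-\tfrac12x^2\|\dot G\|^2+o(1)$$

in probability. For such a family, Hájek's local asymptotic minimax theorem [17] states that every estimator $\hat x$ and every $y>0$ obey

$$\lim_{X\to\infty}\limsup_j\inf_{|x|\le X}\mathrm{Prob}_x(|\hat x-x|\le y)\le\mathrm{Prob}(|N(0,1)|\le y\|\dot G\|).$$

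Take $y=z/\|H\|$ and let $\dot G\to H$.

*Proof of (a).* Let $\hat\psi$ maximize the log-likelihood to within 1, over the class and over dates in $(t,t+1]$. Write $\hat G$ and $\hat H$ for the corresponding functions. The forecast is

$$\hat t_c=t+\tau\tilde v,\qquad \tilde v=\hat v+\|\hat H\|^{-2}\int_0^S\hat H\,(dY-\hat G\,ds).\tag{11}$$

Neither step depends on the units of time or price, so the forecast can be computed without knowing $\tau$ or $\alpha$.

Only its law matters, so we may use the same $Z$ for all $j$. Put $\beta_-=\frac12-\alpha_+$ and $\chi=\beta_-/8$. Almost every path obeys $|Z_s|\lesssim\max(s^{1/2-\chi},s^{1/2+\chi})$. Fix such a path, on which constants may now depend. Define $\xi(h)=\int_0^Sh\,dZ$ by integration by parts. The choice of $\hat\psi$ gives

$$\|\hat G-F\|_S^2\le2\nu\,\xi(\hat G-F)+2\nu^2.\tag{12}$$

We first show that $\hat\psi\to\psi_0$. For a candidate put $\beta'=\frac12-a$ and $\mu=\tau^\beta(\tau v)^{-\beta'}$. Then

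$$|G|+(v+s)|G'|\lesssim\mu\,v^{\beta'}(v+s)^{-1/2-\beta'},\tag{13}$$

so $\|G\|\lesssim\mu$. Also $\mu\lesssim1+\|G\|_S$. Indeed, if $\tau v$ is below a fixed constant, the window contains a full period and $\|G\|_S\gtrsim\mu$. Otherwise $\mu\lesssim1$.

On $[0,S]$ we have $|Z_s|\lesssim\tau^{-2\chi}s^{1/2-\chi}$. By Eq. (13), $|\xi(G)|\lesssim\tau^{-2\chi}\mu v^{-\chi}$. Since $v^{-\chi}\le(\tau v)^{-\chi}\le(\mu\tau^{-\beta})^{1/8}$, it follows that

$$\nu|\xi(G)|\lesssim\tau^{\beta/2}(1+\|G\|_S)^{9/8}$$

for all candidates. So the likelihood is bounded above, and Eq. (12) forces $\|\hat G-F\|_S\to0$.

In particular $\hat\mu\asymp1$. If $\hat v$ tended to $0$ or $\infty$ along a subsequence, Eq. (13) would make $\hat G$ tend to zero on compact subsets of $(0,\infty)$, which is impossible. Hence $\hat v\asymp1$ and $\tau^{\hat a-\alpha}\asymp1$. So $\hat k$ is bounded in $H^3$, and thus precompact in $C^2$, and its first harmonic stays away from zero.

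Any limit point $\psi$ satisfies $G_\psi=F$. Decay at infinity gives $a=\alpha$, and then $k(wx)-k_0(\omega x)\to0$ as $x\to\infty$. This difference is almost periodic, so it vanishes identically. Both first harmonics are nonzero, so $w$ and $\omega$ are integer multiples of each other. Thus $w=\omega$ and $k=k_0$. Finally $\Phi(v+s)=\Phi(1+s)$ forces $v=1$, since a nonzero function tending to zero cannot be periodic.

Next we find the rate. Put $d_0=|\hat v-1|+|\hat a-\alpha|+|\hat w-\omega|$ and $d=d_0+\|\hat k-k_0\|_{L^2}$. Interpolation between $L^2$ and $H^3$ gives $\|\hat k-k_0\|_{H^1}\lesssim d^{2/3}$. Since $G$ is linear in $k$, the first-order Taylor expansion of $\hat G-F$, about either $\psi_0$ or $\hat\psi$, has a remainder of norm

$$\lesssim d_0\,(d_0+\|\hat k-k_0\|_{H^1})\lesssim d^{5/3}.\tag{14}$$

The linear term at $\psi_0$ has norm $\asymp d$. To see this, note that changes of $k$ map isomorphically onto $L^2(1,\lambda)\otimes(q^n)$. The other three derivatives are independent modulo this subspace, because $\mathcal E$ is a plane and $(q^n),(nq^n),(r^n)$ are independent. The part of the linear term beyond $S$ has norm $o(d)$. Hence $\|\hat G-F\|_S\asymp\|\hat G-F\|\asymp d$.

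For $h$ of locally bounded variation and vanishing at infinity, $|\xi(h)|\lesssim\int_0^\infty(1+s)^{1/2+\chi}|dh|$. As $\chi<\beta_-$, this gives

$$|\xi(\hat G-F)|\lesssim d_0+\|\hat k-k_0\|_{H^1}\lesssim d^{2/3}.$$

Eq. (12) now reads $d^2\lesssim\nu d^{2/3}+\nu^2$. Therefore $d\lesssim\nu^{3/4}$.

It remains to evaluate Eq. (11). Expand $F$ about $\hat\psi$. By the orthogonality that defines $\hat H$, and by Eq. (14),

$$\langle\hat H,F-\hat G\rangle=(1-\hat v)\|\hat H\|^2+O(\nu^{5/4}).$$

By Eq. (10), cutting this integral off at $S$ changes it by $O(S^{-\beta/2}d)=O(\nu^{5/4})$. So

$$(\tilde v-1)/\nu=\xi(\hat H)/\|\hat H\|^2+O(\nu^{1/4}).$$

We have $\hat H\to H$ in $L^2$, and $\int(1+s)^{1/2+2\chi}|d\hat H|$ is bounded by Eq. (10). The path $Z$ can be approximated in the norm $\sup|Z_s|/(1+s)^{1/2+2\chi}$ by smooth functions of compact support. For these functions, convergence of $\hat H$ in $L^2$ implies convergence of the integral. Hence $\xi(\hat H)\to\int_0^\infty H\,dZ$.

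The limit of $(\tilde v-1)/\nu$ is thus a centered Gaussian variable of variance $\|H\|^{-2}$. Since $\Delta=\tau\nu/\|H\|$, Theorem 2 is proved. ∎

In Table 1 we evaluate these formulas at the parameters reported in [1]. The 1929 and 1987 fits lie in the predictable region, and the 1962 fit lies outside it. In the predictable cases, ignorance of the shape costs a factor between about 1.6 and 3.2 in the error. The oscillations supply most of the information on the date. For Eq. (1), the integral $\int_\tau^\infty f'^2$ averaged over $\varphi$ exceeds its value at $C=0$ by the factor

$$J=1+\frac{C^2(\alpha^2+\omega^2)\,((1-\alpha)^2+\omega^2)}{2\alpha^2(1-\alpha)^2},$$

as one sees by differentiating $\tau^{\alpha+i\omega}$ twice.

These are theorems about Eq. (2), observed continuously. We have analyzed no data, and we do not claim that real markets obey that equation. Theorem 2 is asymptotic, requiring small $\nu$ and many observed periods, so it does not contradict the large finite-sample errors found in [7]. As in [1], we have placed the crash at $t_c$. In the hazard-rate model of [10] it may come earlier, and our results then apply conditionally on its not doing so.

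**Table 1**

| years/index | $C$ | $\alpha$ | $\omega$ | can be announced | $1/b$ | $1/b^2$ | $J$ |
|---|---|---|---|---|---|---|---|
| 86–87/S&P 500 | −0.035 | 0.2 | 8.06 | yes | 1.66 | 2.77 | 103 |
| 53–62/S&P 500 | 0.19 | 0.68 | 7.41 | no | – | – | – |
| 20–29/DJ | −0.014 | 0.14 | 8.73 | yes | 1.79 | 3.21 | 41 |
| 80–87/S&P 500 | −0.036 | 0.2 | 12.94 | yes | 1.62 | 2.64 | 714 |
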